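\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}[1]{\mathbb{F}_{#1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\Ker}{\mathsf{Ker}}
\newcommand{\Image}{\mathsf{Im}}

\begin{document}

\title{APN trinomials by a change of multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"olo\u{g}lu proved that the trinomial $f_k(X)=X^{2^k+1}+\Tr(X)^{2^k+1}$ on $\f{2^{2m}}$, where $m\ge2$ and $\Tr(X)=X+X^{2^m}$, is APN exactly when $m$ is even and $\gcd(k,2m)=1$. We give a short, self-contained proof of both directions. The product $X*Y=XY+\Tr(X)\Tr(Y)$ is a ring multiplication, and a field multiplication when $m$ is even. Since $f_k(X)=X*X^{2^k}$, the usual one-line argument for Gold functions applies to $f_k$ as it stands. The hyperplane spectrum of $f_k$ and its known equivalence to a Gold function follow as corollaries.
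\end{abstract}

\maketitle

\section{Introduction}

A function $f$ on $\F=\f{2^n}$ is \emph{almost perfect nonlinear (APN)} if no equation $f(X+A)+f(X)=B$ with $A\neq0$ has more than two solutions. The basic examples are the Gold functions $X^{2^k+1}$ with $\gcd(k,n)=1$ \cite{Gold,Nyberg}. For them the proof takes one line: replacing $X$ by $AX$ turns the derivative $AX^{2^k}+A^{2^k}X$ into a nonzero multiple of $X^{2^k}+X$.

Let $n=2m$, and let $\Tr$ be the trace from $\F$ to $\f{2^m}$. Looking for functions that share the \emph{subspace property} of the Kim function \cite{BDMW}, G\"olo\u{g}lu introduced the family
\[
f_k(X)=X^{2^k+1}+\Tr(X)^{2^k+1}.
\]
His main theorem \cite[Theorem 3]{G} says that $f_k$ is APN precisely when $m$ is even and $\gcd(k,n)=1$. The proof splits each derivative into two equations over $\f{2^m}$, eliminates a variable, and excludes a remaining solution by evaluating an absolute trace. (The same paper contains independent results on hexanomials, which we do not treat.)

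The closest later work is by Budaghyan, Helleseth, Li and Sun \cite{BHLS}, who showed that under these conditions $f_k$ is affine equivalent to a Gold function. This gives the shortest earlier proof of sufficiency that we know. Along that route one has to find suitable linear maps, show that they are bijective, verify the equivalence by expanding a composition, and apply Gold's criterion to the resulting exponent. Necessity needs its own argument. Chase and Lison\v{e}k \cite{CL} (for $k=1$) and G\"olo\u{g}lu \cite{G2} have since obtained such equivalences as part of much longer classification proofs.

In this paper we leave $f_k$ alone and change the multiplication of $\F$. The new product can be read off from the definition of $f_k$:
\[
X*Y=XY+\Tr(X)\Tr(Y),\qquad\text{so that}\qquad f_k(X)=X*X^{2^k}.
\]
The point is that $\Tr(1)=0$. Hence $*$ has an identity element, and a two-dimensional algebra with an identity is automatically associative. The one-line computation for Gold functions is therefore valid for $f_k$, \textbf{for all $m$ and $k$}, and both directions of the theorem follow from it. There is no system of equations to solve and no equivalence to find or verify. For even $m$, the same line gives the differential uniformity of $f_k$ for every $k$.

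The fact about two-dimensional algebras is classical in semifield theory (cf.\ Dickson \cite{Dickson}), and Dumas and Orfila \cite{DO} have experimented with analogues of the cube function built from semifield products. From \cite{G} we borrow the normalization $X/\Tr(X)$ and the use of the directions $A\in\f4^*$ for necessity. What we add is the product $*$ and the proof based on it.

Section~\ref{sec_pre} contains the only lemma we need. In Section~\ref{sec_apn} we prove the theorem and then derive further properties of the family.

\section{Preliminaries}\label{sec_pre}

\begin{notation}
We fix positive integers $m$ and $k$, and write
\[
\begin{array}{ll}
q=2^m,\quad n=2m,\quad \sigma=2^k,\qquad & \K=\f{q},\quad \F=\f{q^2},\\[2pt]
\Tr(X)=X+X^q, & X*Y=XY+\Tr(X)\Tr(Y).
\end{array}
\]
Powers, quotients and juxtaposition always refer to the ordinary multiplication.
\end{notation}

\subsection{Definitions and basics}
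The map $\Tr:\F\to\K$ is $\K$-linear with kernel $\K$. In particular, $a*X=aX$ for $a\in\K$. The \emph{derivatives}
\[
D_Af_k(X)=f_k(X+A)+f_k(X)+f_k(A)
\]
are additive in $X$, so $f_k$ is APN if and only if $\#\Ker(D_Af_k)=2$ for all $A\ne0$. The zeros of $X^\sigma+X$ in $\F$ form the subfield with $2^{\gcd(k,n)}$ elements.

\subsection{A lemma on the new product}

\begin{lemma}\label{lem}\leavevmode
\begin{enumerate}[(i)]
\item $(\F,+,*)$ is a commutative ring with identity $1$, and $(X*Y)^\sigma=X^\sigma*Y^\sigma$.
\item If $m$ is even, then this ring is a field.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The product is commutative and $\K$-bilinear, and $1*X=X$. It is enough to check associativity on a $\K$-basis $\{1,g\}$. It is trivial if one of the three factors is $1$, and $(g*g)*g=g*(g*g)$ by commutativity. The last claim holds because $\Tr(X)^\sigma=\Tr(X^\sigma)$.

(ii) The ring is finite, so we only have to exclude zero divisors. Suppose that $XY=\Tr(X)\Tr(Y)$ with $X,Y\neq0$. Then $g=X/\Tr(X)$ and $1/g=Y/\Tr(Y)$ both have trace $1$. Thus $g^q=g+1$ and
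\[
1=\Tr(1/g)=\frac1g+\frac1{g+1}=\frac1{g^2+g}.
\]
Hence $g\in\f4\subseteq\K$, which contradicts $\Tr(g)=1$.
\end{proof}

\section{The APN trinomial family}\label{sec_apn}

\subsection{Proof of almost perfect nonlinearity}

\begin{theorem}[G\"olo\u{g}lu]\label{thm}
Let $m\ge2$. The function $f_k(X)=X^{2^k+1}+\Tr(X)^{2^k+1}$ is APN on $\F$ if and only if $m$ is even and $\gcd(k,n)=1$.
\end{theorem}

\begin{proof}
Since $f_k(X)=X*X^\sigma$, we have $D_Af_k(X)=A*X^\sigma+A^\sigma*X$. By Lemma~\ref{lem}~(i),
\begin{equation}\label{key}
D_Af_k(A*X)=A*A^\sigma*(X^\sigma+X).
\end{equation}

Let $m$ be even and $A\neq0$. By Lemma~\ref{lem}~(ii), both $A$ and $A^\sigma$ are invertible for $*$. So \eqref{key} gives $\#\Ker(D_Af_k)=2^{\gcd(k,n)}$, which settles this case.

Let $m$ be odd. If $k$ is even, then $D_1f_k(X)=X^\sigma+X$ vanishes on $\f4$. If $k$ is odd, take $\omega\in\f4\setminus\f2$. Then $\omega^q=\omega^\sigma=\omega^2$, so $\Tr(\omega)=1$ and $\omega*\omega^\sigma=\omega^3+1=0$. By \eqref{key}, $D_\omega f_k$ vanishes on $\omega*\K=\omega\K$, which has $q>2$ elements. In neither case is $f_k$ APN.
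\end{proof}

\begin{remark}
The hypothesis $m\ge2$ is tacit in \cite{G} and cannot be dropped. On $\f4$, the function $f_1$ takes the values $0,1,0,0$ at $0,1,\omega,\omega^2$, and so it is APN.
\end{remark}

The proof of the theorem is now complete. The rest of this section shows that other known properties of $f_k$ also come from Lemma~\ref{lem}.

\subsection{The subspace property and the hyperplane spectrum}
By Lemma~\ref{lem}~(i), $f_k$ is multiplicative:
\begin{equation}\label{mult}
f_k(A*X)=f_k(A)*f_k(X).
\end{equation}
The case $A=a\in\K$ is the subspace property $f_k(aX)=a^{\sigma+1}f_k(X)$.

Let $\tr:\F\to\f2$ be the absolute trace, and put $H_\beta=\{Y\in\F:\tr(\beta Y)=0\}$. The following is a coordinate-free form of \cite[Theorem 4]{G}.

\begin{corollary}
Let $m$ be even and $\gcd(k,n)=1$. For $A\ne0$ we have $\Image(D_Af_k)=H_{\beta_A}$, where $\beta_A$ is the $*$-inverse of $f_k(A)$, namely
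\[
\beta_A=\frac{f_k(A^q)}{\left(A^{q+1}+\Tr(A)^2\right)^{\sigma+1}}.
\]
Every hyperplane that arises in this way arises from exactly three elements $A$.
\end{corollary}

\begin{proof}
The map $X\mapsto X^\sigma+X$ is two-to-one with values in $H_1$, so its image is $H_1$. By \eqref{key}, $Y\in\Image(D_Af_k)$ if and only if $\tr(\beta_A*Y)=0$. As $\tr$ vanishes on $\K$, this says that $\tr(\beta_AY)=0$. For the formula, put $a=A*A^q=A^{q+1}+\Tr(A)^2\in\K^*$. Then $f_k(A)*f_k(A^q)=a^{\sigma+1}$ by \eqref{mult}.

Again by \eqref{mult}, the last claim amounts to saying that $A*A^\sigma=1$ has three solutions. A solution also satisfies $A^\sigma*A^{\sigma^2}=1$. Thus $A^{\sigma^2}=A$, and $A\in\f4^*$ because $\gcd(2k,n)=2$. Conversely, if $A\in\f4^*\subseteq\K$, then $A*A^\sigma=A^{\sigma+1}=1$ because $k$ is odd.
\end{proof}

\subsection{Equivalence}
The theorem of Budaghyan, Helleseth, Li and Sun turns out to be an instance of the uniqueness of finite fields.

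\begin{corollary}[cf.\ \cite{BHLS}]\label{cor_gold}
Let $m$ be even. There is a $\K$-linear permutation $L$ of $\F$ such that $L(f_k(X))=L(X)^{2^{m+k}+1}$ for all odd $k$.
\end{corollary}

\begin{proof}
Both $(\F,+,*)$ and $\F$ are quadratic field extensions of $\K$. Hence there is an additive bijection $L$ that fixes $\K$ pointwise and satisfies $L(X*Y)=L(X)L(Y)$. Ordinary squaring is an automorphism of $(\F,+,*)$, and $L$ carries it to an automorphism of $\F$ that acts on $\K$ by squaring. So $L(X^2)$ is identically $L(X)^2$ or identically $L(X)^{2q}$. The first would give $X^2=X*X$, which is false for $X\notin\K$. Iterating the second an odd number $k$ of times gives $L(X^\sigma)=L(X)^{\sigma q}$. Therefore $L(X*X^\sigma)=L(X)^{\sigma q+1}$.
\end{proof}

\section{Conclusion and an open problem}

The trinomial $f_k$ has the form $X*\tau(X)$ for an automorphism $\tau$ of a commutative ring. The two conditions of Theorem~\ref{thm} then have plain meanings: $m$ is even when the ring is a field, and $\gcd(k,n)=1$ when $\tau$ fixes only $0$ and $1$. As in Corollary~\ref{cor_gold}, a field multiplication can only produce APN functions equivalent to Gold functions in this way. We do not know what happens without associativity.

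\begin{problem}
Is there a finite commutative semifield $(S,+,*)$ of even order with an automorphism $\tau$ such that $X*\tau(X)$ is APN and not CCZ-equivalent to a Gold function?
\end{problem}

\end{document}
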